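\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\nsp}{\nu_{\mathrm{sp}}}

\title{The module structure of ideals in almost maximally\\ ramified degree $p^n$ extensions of $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be odd and let $L/K$ be a totally ramified degree $p^n$ extension of $p$-adic fields that becomes cyclic over a cyclic extension of degree dividing $p-1$. For $n=1$ this is an arbitrary ramified degree $p$ extension, and Gil-Mu\~noz characterized the ideals $\pp_L^h$ that are free over their associated orders. We solve this problem for all $n$, all $K$ and all $h$ when $L/K$ is almost maximally ramified. The criterion is a condition on blocks of $m$ consecutive base $p$ digits of an integer attached to $h$, where $m$ is maximal such that $K(\zeta_{p^m})/K$ is tame. We put it in closed form when $m=1$ or $n=1$, and for Galois extensions of fields containing $\zeta_p$. If $K/\mathbb{Q}_p$ is tame, we also settle a range of smaller ramification jumps, where freeness depends on congruences between factorials.
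\end{abstract}

\noindent\textbf{\textit{MSC---}} 11S15, 11R33, 16T05

\section{Introduction}

Throughout, $p$ is an odd prime, $K$ is a finite extension of $\mathbb{Q}_p$ with ramification index $e$, and $[x]_q$ is the remainder of $x$ mod $q$. If $H$ is a Hopf-Galois structure on $L/K$, the elements of $H$ that preserve a fractional ideal $\pp_L^h$ form its associated order. We say that $\pp_L^h$ is \emph{free} if it is a free module over that order.

For cyclic extensions of degree $p$, the freeness of $\OO_L$ was decided by F.~Bertrandias, J.-P.~Bertrandias and Ferton \cite{BBF,BF}, and that of most ideals by Ferton \cite{Fe}. Elder \cite{El} brought non-Galois extensions within reach of the scaffolds of Byott, Childs and Elder \cite{BCE}. Gil-Mu\~noz then completed the degree $p$ case.

\begin{thm}[{\cite[Theorem 1.2]{G1}, \cite[Theorems 1.3 and 1.4]{G2}}]\label{thm:known}
Let $L/K$ be ramified of degree $p$, with ramification jump $\ell$. Let $a$ be the residue of $\ell$ mod $p$, write $\frac ap=[0;a_1,\dots,a_l]$, and let $0\le h<p$.
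\begin{enumerate}[1)]
\item If $a=0$, then $\pp_L^h$ is free over the maximal order.
\item If $1\le h\le a$, freeness amounts to $a-h\in\{0,a_l\}$ for $l$ even, and to $a-h\le a_l/2$ for $l$ odd.
\item If $\ell<\frac{pe}{p-1}-1$, freeness amounts to $a\mid p-1$ for $h=0$, and to $a=1$ and $h>\frac{p+1}2$ for $h>a$.
\item If $a\ne0$ and $\ell\ge\frac{pe}{p-1}-1$, freeness amounts to $l\le4$ for $h=0$, and to the existence of a common minimizer of $p$ explicit functions for $h>a$.
\end{enumerate}
\end{thm}

Less is known in degree $p^n$. The ring of integers of a cyclic extension was studied by Berg\'e \cite{Bg} for $e=1$ and by F.~Bertrandias \cite{Be} under almost maximal ramification. Miyata \cite{Mi} and Byott \cite{By2} studied it for a family of Kummer extensions. We claim no novelty for instances of our results with $h=0$ that overlap with these papers. As for ideals, Vostokov \cite{Vo} investigated their decomposability, Byott \cite{By1} found necessary conditions for freeness, and Burns \cite{Bu} considered associated orders in $\mathbb{Q}_p[G]$. The criterion of \cite{BCE} requires a scaffold of high precision, which is unavailable under almost maximal ramification already for $n=1$.

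We extend Theorem \ref{thm:known} to degree $p^n$. Call a totally ramified extension $L/K$ of degree $p^n$ \emph{tamely cyclic} if $LM/M$ is cyclic for some cyclic extension $M/K$ of degree dividing $p-1$. With $J=\mathrm{Gal}(LM/M)$, we use the Hopf-Galois structure $H=M[J]^{\mathrm{Gal}(LM/L)}$, which is the group algebra if $L/K$ is cyclic. Every ramified degree $p$ extension is tamely cyclic \cite[\S4]{G2}.

Let $L_j$ be the subfield of degree $p^j$ over $K$ and let $\ell$ be the jump of $L_1/K$. Put
$$c=pe-(p-1)\ell,\qquad a=[c]_p,\qquad b_j=c\,\frac{p^j-1}{p-1},\qquad \delta=[b_n-h]_{p^n}=\sum_{i=0}^{n-1}\delta_ip^i,$$
with $0\le\delta_i<p$. The integer $c\ge0$ is either zero or prime to $p$. The extension is \emph{almost maximally ramified} if $\ell\ge\frac{pe}{p-1}-1$, that is, if $c=a$.

Let $m\geq1$ be maximal such that $K(\zeta_{p^m})/K$ is tamely ramified; then $p^{m-1}\mid e$. We say that $L/K$ is \emph{of unit type} if the Kummer extension $L_{\min(m,n)}M(\zeta_{p^m})/M(\zeta_{p^m})$ is generated by a $p^{\min(m,n)}$-th root of a unit. For $0<c<p$ this is automatic unless $c=p-1$ and $m,n\ge2$ (Lemma \ref{lem:gamma}).

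Suppose that $c\ne0$ and fix $Q=p^\mu$. For $x\in\Z$ define $0\le s(x)<Q$ by $c\,s(x)\equiv(p-1)x\pmod Q$, and let $s_i(x)$ be its base $p$ digits. Put
$$x*y=x+y-c\sum_{i\,:\,s_i(x)+s_i(y)\ge p}p^i,\qquad X_d=\{x\in\Z\mid x\le d,\ p\nmid x\}.$$
Write $\mathsf S(d,g)$ for the condition $X_d*X_d\subseteq g*X_d$. It is a finite test, because $(x-Q)*y=x*y-Q$. For $c=a$, define subsets of $\{0,\dots,Q-1\}$ by
\begin{align*}
\DD_\mu&=\{d\mid d<a,\ \mathsf S(d,a)\}\cup\{d\mid [d]_p\ge a,\ \mathsf S(d,g)\text{ for some }g\in X_d\},\\
\DD'_\mu&=\{0\}\cup\{d\mid [d]_p>a,\ \mathsf S(d-1,d)\}.
\end{align*}
Our main result has no hypothesis on $K$, $n$ or $h$.

\begin{thm}\label{thm:main}
Let $L/K$ be tamely cyclic of degree $p^n$ and almost maximally ramified, and let $h\in\Z$.
\begin{enumerate}[1)]
\item If $a=0$, then $\pp_L^h$ is free over the maximal order of $H$.
\item Suppose that $a\ne0$ and $L/K$ is of unit type. Put $\mu_i=\min(m,n-i)$ and $d_i=\sum_{0\le j<\mu_i}\delta_{i+j}p^j$. Then $\pp_L^h$ is free if and only if
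$$d_i\in\DD_{\mu_i}\ \text{ for }0\le i<n,\qquad\text{and}\qquad d_i\in\DD'_{\mu_i}\ \text{ whenever }1\le i<n\text{ and }\delta_{i-1}<a.$$
\item If $a\neq0$ and $L/K$ is not of unit type, then $\pp_L^h$ is not free.
\end{enumerate}
\end{thm}

Next we make the criterion explicit. Write $\mathsf C(q,r;\alpha,\beta)$ for the condition
$$\alpha=0,\quad\text{or}\quad r\alpha<q-\beta\le r(\alpha+1),\quad\text{or}\quad\big(r<q-\beta\ \text{ and }\ 2\alpha(q-r)\le q+\beta\big).$$

\begin{thm}\label{thm:explicit}
Let $L/K$ be as in Theorem \ref{thm:main} 2).
\begin{enumerate}[1)]
\item Suppose that $m=1$ (for instance, $p\nmid e$) or $n=1$. Then $\pp_L^h$ is free if and only if every $\delta_i$ lies in $\DD_1$, and $\delta_i\in\DD_1'$ whenever $\delta_{i-1}<a$. With $r=[p]_a$ and $\bar r=[p^{-1}]_a$, these sets are as follows.
\begin{enumerate}[a)]
\item A digit $d<a$ lies in $\DD_1$ if and only if $\mathsf C(p,[-a^{-1}]_p;d,0)$ holds.
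\item A digit $d\ge a$ lies in $\DD_1$ if and only if $d\equiv r(\alpha+1)+\beta\pmod a$ for some $0\le\alpha,\beta<a$ satisfying $\mathsf C(a,r;\alpha,\beta)$ and $\mathsf C(a,\bar r;\beta,\alpha)$.
\item A digit $d\neq0$ lies in $\DD'_1$ if and only if $d>a$ and $d\equiv r(\alpha+1)\pmod a$, where $0\le\alpha<a$ satisfies $r\alpha<a<r(\alpha+1)$ or $2\alpha(a-r)<a$.
\end{enumerate}
\item If $a=p-1$ and $m$ is arbitrary, then $\pp_L^h$ is free if and only if $h\equiv-p^j\pmod{p^n}$ for some $0\le j\le n$.
\end{enumerate}
\end{thm}

Here are some special cases.
\begin{itemize}
\item For $n=1$, part b) resolves the common minimizer condition of Theorem \ref{thm:known} 4).
\item If $e=1$, every totally ramified cyclic extension of degree $p^n$ has $c=1$. Its ideal $\pp_L^h$ is free exactly when no pair $(\delta_{i-1},\delta_i)$ equals $(0,1)$.
\item If $L/K$ is cyclic and almost maximally ramified and $\zeta_p\in K$, then $a\in\{0,p-1\}$. So the answer is again in closed form.
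\end{itemize}

Below almost maximal ramification a different obstruction appears.

\begin{thm}\label{thm:beyond}
Let $L/K$ be tamely cyclic of degree $p^n$ with $n\ge2$. Suppose that $p\nmid e$ and $\frac{pe}{p-1}-\frac e2\le\ell<\frac{pe}{p-1}-1$, and put $s=[a^{-1}]_p$. Then $\pp_L^h$ is free if and only if the following hold:
\begin{enumerate}[1)]
\item $\delta<p$;
\item $\pp_L^h$ is free for the degree $p$ extension $L/L_{n-1}$, which is decided by Theorem \ref{thm:known} 2) and 3);
\item $(is)!\equiv(s!)^i\pmod p$ for all integers $1\le i<(b_{n-1}-\delta)/p^{n-1}$.
\end{enumerate}
\end{thm}

For $n\ge2$ we do not treat the remaining jumps. For $m,n\ge2$ and $0<a<p-1$, our criterion is a finite test rather than a closed formula.

\subsection*{Structure of the paper}

Section \ref{sec:prelim} collects standard facts. In Section \ref{sec:setup} we describe the ideals of $L$ over a subfield $N$, by Kummer theory. The algebra $H$ involves a cyclotomic field $F$ in place of $N$, and the key step, in Section \ref{sec:scalars}, shows that the scalars $N$ can be exchanged for $F$. Section \ref{sec:top} deals with the elements of trace zero, and Section \ref{sec:glue} completes the proof of Theorem \ref{thm:main}. Theorems \ref{thm:explicit} and \ref{thm:beyond} are proved in Sections \ref{sec:explicit} and \ref{sec:beyond}.

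\section{Preliminaries}\label{sec:prelim}

\subsection{Ramification}

The normalized valuation $v_R$ of a $p$-adic field $R$ is extended to its algebraic closure. Let $T/K$ be Galois of degree prime to $p$. Let $B\subset R$ be totally ramified extensions of $K$ of $p$-power degree such that $RT/BT$ is cyclic, with generator $\tau$. The \emph{jump} of $R/B$ is
$$t=\min\{v_R(\tau(z)/z-1)\mid z\in(RT)^\times\}.$$
This is the first jump of $RT/BT$ divided by $e(T/K)$, and all jumps over $T$ are scaled in this way. If $[R:B]=p$, the minimum is attained exactly when $v_R(z)\notin v_R((BT)^\times)$. We use the following facts, for which see \cite[Chapters IV and V]{Se} and, for (R1), \cite{Wy}.

\begin{enumerate}[(R1)]
\item In a totally ramified cyclic $p$-extension of $BT$, the jumps $t_j$ of the successive layers and the upper jumps $u_j$ satisfy $t_1=u_1$ and $t_{j+1}=t_j+p^j(u_{j+1}-u_j)$. Moreover $u_{j+1}\ge\min(pu_j,u_j+v_B(p))$, and $u_{j+1}=u_j+v_B(p)$ if $u_j\ge v_B(p)/(p-1)$.
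\item Let $R_1,R_2$ be ramified cyclic degree $p$ extensions of one field, with jumps $t_1,t_2$. Then $R_1R_2/R_2$ is ramified with jump $t_1$ if $t_1<t_2$, and with jump $t_2+p(t_1-t_2)$ if $t_1>t_2$. If $t_1=t_2$ and the compositum is totally ramified of degree $p^2$, the jump of $R_1R_2/R_2$ is the least jump of the $p+1$ subextensions of degree $p$.
\item If $0<k\le t$ and $z\in RT$ satisfies $v_B(\mathrm N_{RT/BT}(z)-1)\ge k$, then $v_R(z-1)\ge k$.
\item Let $[R:B]=p$, $\zeta_p\in T$ and $RT=BT(Y)$, where $Y$ is a unit and $Y^p\in BT$. There is a unit $w\in BT$ with $v_R(Y/w-1)=v_R(\zeta_p-1)-t$. This number is positive and lies outside $v_R((BT)^\times)$.
\end{enumerate}
For (R4), choose $w$ as close as possible to $Y$ and take $z=Y/w-1$ in the definition of $t$.

\subsection{Lattices}

Let $\BB$ be a finite product of finite extensions of $K$, with maximal order $\MM$. Let $W$ be a full $\OO_K$-lattice in a free $\BB$-module of rank one. We call $W$ \emph{free} if $W=\A z$ for some order $\A$ of $\BB$, necessarily its associated order. If $W_0\subset W$ has colength one, the pair $(W,W_0)$ is \emph{free} if moreover $\A W_0\subseteq W_0$. An element $z\in W$ is \emph{dominant} if $W\subseteq\MM z$.

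\begin{lem}\label{lem:dominant}
If $W$ is free over $\A$, every dominant element of $W$ generates it over $\A$.
\end{lem}
\begin{proof}
Let $W=\A z_0$ and let $z=fz_0$ be dominant. Then $f\in\A\cap\MM^\times=\A^\times$, since $\MM$ is integral over $\A$.
\end{proof}

Associated orders and maximal orders commute with unramified base change. Freeness descends along it, by faithful flatness and because orders are semilocal; compare \cite[Proposition 5.2]{G2}. Such a base change alters neither $c$, $m$, nor the property of being of unit type. \emph{Hence we assume from now on that $K(\zeta_{p^m})=K(\zeta_p)$.} Since $\pp_L^{h+p^n}=\pi_K\pp_L^h$, we also assume that $h=b_n-\delta$.

\section{Tamely cyclic extensions of $p$-adic fields}\label{sec:setup}

Put $E=\frac e{p-1}$ and $\kappa=\frac c{p-1}$. In all our theorems $\kappa\le e$, that is, $\ell\ge E$. By (R1), the jump of $L_j/L_{j-1}$ is
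$$\ell_j=p^jE-\kappa.$$
Let $P=\frac1p\mathrm{Tr}_{L/L_{n-1}}$. This is an idempotent of $H$, and $PH$ is the Hopf algebra of $L_{n-1}/K$. The different of $L/L_{n-1}$ has exponent $(p-1)(\ell_n+1)$, so
\begin{equation}\label{eq:trace}
P\pp_L^h=\pp_{L_{n-1}}^{h'},\quad h'=\Big\lceil\frac{h-c}p\Big\rceil=b_{n-1}-\Big\lfloor\frac\delta p\Big\rfloor,\qquad \pp_L^h\cap L_{n-1}=\pp_{L_{n-1}}^{\lceil h/p\rceil}.
\end{equation}
We write $V=\ker P$, $V_h=V\cap\pp_L^h$ and $V^h=(1-P)\pp_L^h$.

\subsection{Two algebras acting on $V$}

Let $T=M(\zeta_p)$ and $\Gamma=\mathrm{Gal}(T/K)$, an abelian group of exponent dividing $p-1$. Let $\sigma$ generate $J=\mathrm{Gal}(LT/T)$. Let $F_j/K$ be the subextension of degree $p^j$ of $K(\zeta_{p^{m+j}})/K$. It is cyclic, and totally ramified by the choice of $m$. Put
$$\mu=\min(m,n),\qquad Q=p^\mu,\qquad N=L_{n-\mu},\qquad F=F_{n-\mu},\qquad \zeta=\zeta_{p^n},\qquad \xi=\zeta^{p^{n-\mu}}\in T.$$
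Thus $FT=T(\zeta)$, and $LT/NT$ is a Kummer extension of degree $Q$.

Let $\Omega\subset\Z_p$ be the set of sums $\omega=\sum_{i<\mu}\omega_ip^i$ with $\omega_i^p=\omega_i$, and let $\Omega^\times$ be its subset of units. Let $U_\omega\subset LT$ be the $\xi^\omega$-eigenspace of $\sigma^{p^{n-\mu}}$. It is a line over $NT$, and $V_T:=V\otimes_KT=\bigoplus_{\omega\in\Omega^\times}U_\omega$. For $\omega\in\Omega^\times$ we also make $U_\omega$ a line over $FT$, \emph{letting $\zeta$ act as $\sigma^{1/\omega}$}.

The group $\Gamma$ acts on $LT=L\otimes T$ and on $FT=F\otimes T$. There are characters $\chi,\chi_0\colon\Gamma\to\Z_p^\times$ with $\rho\sigma\rho^{-1}=\sigma^{\chi(\rho)}$ and $\rho(\zeta)=\zeta^{\chi_0(\rho)}$. Put $\psi=\chi_0/\chi$. Then $\rho U_\omega=U_{\psi(\rho)\omega}$. The action of $FT$ on $V_T$ is $\Gamma$-equivariant, because $\chi/\omega=\chi_0/(\psi\omega)$. For $R\in\{N,F\}$ let
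$$\BB_R=\{f\colon\Omega^\times\to RT\mid f(\psi(\rho)\omega)=\rho(f(\omega))\text{ for all }\rho\in\Gamma,\ \omega\in\Omega^\times\},$$
where $f$ acts on $U_\omega$ as $f(\omega)$. By Galois descent, $V$ is free of rank one over both algebras, and
$$(1-P)H=\BB_F.$$
We let them act as zero on $L_{n-1}$. The maximal order $\MM_R$ of $\BB_R$ consists of the functions with integral values.

Choose $\eta\in T^\times$ with $\rho(\eta)=\psi(\rho)\eta$ for all $\rho$. The element $z=(\sigma^{p^{n-1}}\pi_L-\pi_L)/(\zeta_p-1)$ has $v_L(z)=1-\kappa$, and each $\rho(\eta z)/(\eta z)$ is a principal unit. Averaging over $\Gamma$ shows that $v_L(\eta z)\in\Z$. As $\eta^{p-1}\in K$, we get
\begin{equation}\label{eq:eta}
v_N(\eta)=v_F(\eta)\equiv v_L(\eta)\equiv\kappa\pmod\Z.
\end{equation}

\begin{lem}\label{lem:gamma}
\begin{enumerate}[1)]
\item If $c=0$, nonzero elements of distinct $U_\omega$ have distinct valuations.
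\item If $c\ne0$, then $L/K$ is of unit type provided that $\mu=1$ or $\psi\ne1$. The latter holds if $\kappa\notin\Z$.
\item Suppose that $c\neq0$, that $L/K$ is of unit type, and that $\kappa\le1$ or $\mu=1$. Then there is $\gamma\in U_1$ with $v_L(\gamma-1)=\kappa$ and $\rho(\gamma)=\gamma^{\psi(\rho)}$ for all $\rho\in\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $0\ne\gamma\in U_1$. If $n>m$, put $\tau=\sigma^{p^{n-m-1}}$ and $\gamma'=\gamma\,\tau(\gamma)\cdots\tau^{p-1}(\gamma)$. Then $\tau\gamma'=\xi\gamma'$, so $\gamma'$ plays the role of $\gamma$ for $L_{n-1}/K$, and $v_{L_{n-1}T}(\gamma')=v_{LT}(\gamma)$. By induction, $L/K$ is of unit type if and only if $Q\mid v_{LT}(\gamma)$.

Now $\gamma$ is also a Kummer generator of $LT/L_{n-1}T$. By (R4) and the definition of the jump, $p\mid v_{LT}(\gamma)$ if and only if $\kappa>0$. This proves 1), and 2) for $\mu=1$. From $\rho(\gamma)\in U_{\psi(\rho)}$ we get $(\psi(\rho)-1)v_{LT}(\gamma)\equiv0\pmod Q$. Together with \eqref{eq:eta}, this gives the rest of 2).

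For 3), scale $\gamma$ to be a principal unit. If $\mu=1$, arrange by (R4) that $v_L(\gamma-1)\ge\kappa$. Replacing $\gamma$ by $\prod_\rho\rho(\gamma)^{1/(\psi(\rho)|\Gamma|)}\in U_1$ preserves these properties and gives $\rho(\gamma)=\gamma^{\psi(\rho)}$. The definition of $\ell_n$, applied to $\gamma-1$, shows that $v_L(\gamma-1)\le\kappa$. Averaging $(\gamma-1)/\eta$ over $\Gamma$ shows that $v_L(\gamma-1)\equiv\kappa\pmod\Z$. Equality follows in both cases.
\end{proof}

\subsection{Monomial bases}\label{sec:monomial}

Assume the hypotheses of Lemma \ref{lem:gamma} 3). Put $\Theta_i(\omega)=\omega_i$, and put $\Theta^{(s)}=\prod\Theta_i^{s_i}$ for $0\le s<Q$ with digits $s_i$. These form a basis of the $\Z_p$-valued functions on $\Omega$, and we regard them as diagonal operators on $LT=\bigoplus U_\omega$. Note that $\Theta_i^p=\Theta_i$ and $\Theta_0^{p-1}=1-P$. The sum $\theta_0=\sum_{\omega\in\Omega}\gamma^\omega$ is fixed by $\Gamma$, so it lies in $L$. The next lemma adapts the Kummer-theoretic computation behind \cite{Mi,By2}.

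\begin{lem}\label{lem:val}
For $0\le s<Q$ we have $v_L(\Theta^{(s)}\theta_0)=\kappa(Q-1-s)$.
\end{lem}
\begin{proof}
We have
\begin{equation}\label{eq:expand}
\Theta^{(s)}\theta_0=\sum_{l\ge0}(\gamma-1)^l\sum_{\omega\in\Omega}\Theta^{(s)}(\omega)\binom\omega l.
\end{equation}
Modulo $p$, the digit $\omega_i$ is the $i$-th coordinate of the Witt vector with ghost components $(\omega,\omega,\dots)$. That coordinate is an integer-valued polynomial of degree $p^i$ in $\omega$. Hence $\Theta^{(s)}$ is congruent to a $\Z_p$-combination of the $\binom\omega l$ with $l\le s$. The coefficient of $\binom\omega s$ is a unit, since the $\Theta^{(s)}$ are independent mod $p$.

Now $\sum_{j=0}^{Q-1}\binom jl=\binom Q{l+1}$, and $\binom js\binom jl$ equals $\binom{s+l}s\binom j{s+l}$ plus an integral combination of lower binomials. So the inner sum in \eqref{eq:expand} is divisible by $p$ for $s+l<Q-1$ and is a unit for $s+l=Q-1$. Since $v_L(p)>\kappa(Q-1)$, the lemma follows.
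\end{proof}

For $x\in\Z$ define its \emph{level} $\lambda(x)=(\kappa s(x)-x)/Q$. It lies in $\frac1{p-1}\Z$, so $\lambda(x)\equiv Q\lambda(x)\equiv\kappa s(x)\pmod\Z$. By \eqref{eq:eta}, for $R\in\{N,F\}$ we may define the \emph{monomial}
$$f^R_x=\pi_R^{\,j}\,\eta^{s(x)}\,\Theta^{(s(x))},\qquad\text{where }j+s(x)v_R(\eta)=\lambda(x).$$
The integer $j$ does not depend on $R$. The digits of $s(x*y)$ are the sums $s_i(x)+s_i(y)$, lowered by $p-1$ when they reach $p$. It follows that $\lambda(x*y)=\lambda(x)+\lambda(y)$ and
\begin{equation}\label{eq:product}
f^R_xf^R_y\in\OO_R^\times f^R_{x*y},\qquad f^R_{x-Q}=\pi_Rf^R_x,\qquad f_c^R\in\OO_R^\times(1-P).
\end{equation}
For $p\nmid x$, the monomial $f_x^R$ lies in $\BB_R$, and it is invertible there exactly when $s(x)<p$.

Put $d=[\delta]_Q$. As $v_L(\theta_0)=b_\mu\equiv b_n\pmod Q$, there is $\theta\in N\theta_0$ with $v_L(\theta)=h+d$. By Lemma \ref{lem:val}, $v_L(f_x^N\theta)=h+d-x$. Therefore
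\begin{equation}\label{eq:ideal}
\pp_L^h=\sum_{x\le d}\OO_Nf_x^N\theta .
\end{equation}
For $z=f\theta\in LT$, where $f=\sum_sz_s\Theta^{(s)}$ and $z_s\in NT$, put
$$\nsp(z)=\min_\omega v_N(f(\omega))=\min_sv_N(z_s),\qquad \nu_0(z)=\frac{v_L(z/\theta)}Q=\min_s\Big(v_N(z_s)-\frac{\kappa s}Q\Big).$$
The last equality holds because the terms have distinct valuations. Thus
\begin{equation}\label{eq:compare}
\nsp-\kappa\,\tfrac{Q-1}Q\le\nu_0\le\nsp.
\end{equation}

\section{Change of scalars}\label{sec:scalars}

In this section we assume that $\kappa\le1$ or $p\nmid e$. Suppose that a field $RT$ acts on $V_T$. An \emph{$R$-valuation} is a function $\nu\colon V_T\to\mathbb R\cup\{\infty\}$, finite away from $0$, that satisfies the ultrametric inequality and $\nu(yz)=v_R(y)+\nu(z)$ for $y\in RT$. It is \emph{split} if $\nu(\sum z_\omega)=\min\nu(z_\omega)$ for $z_\omega\in U_\omega$. For an operator $\Phi$ put
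$$\ord_\nu\Phi=\inf_{z\ne0}\big(\nu(\Phi z)-\nu(z)\big).$$
We show that certain $N$-valuations are $F$-valuations, although the two actions do not commute. Comparing fields that normalize the same lattice chain is a familiar device in the theory of simple strata \cite{BK}; we need no result from that theory.

\subsection{A chain of fields from $N$ to $F$}

If $n\le m$, then $N=F=K$ and there is nothing to compare. For $n>m$ we pass from $N$ to $F$ in \emph{steps} $R\to R'$ over a common subfield $B$.
\begin{itemize}
\item If $p^m\nmid e$, there is a single step: $R=N$, $R'=F$, $B=K$. Put $\tau=\sigma$, $Y=\zeta$ and $w=1$.
\item If $p^m\mid e$, the steps are $R=L_iF_j$, $R'=L_{i-1}F_{j+1}$, $B=L_{i-1}F_j$, where $i+j=n-m$ and $j=0,\dots,n-m-1$. Put $\tau=\sigma^{p^{i-1}}$ and $Y=\zeta^{p^{i-1}}$, and take $w\in BT$ from (R4) applied to $R'/B$.
\end{itemize}
The actions of $L_iT$ and $F_jT$ on $V_T$ commute when $i+j\le n-m$. By the next lemma, all the fields $RT$ therefore act, and each $U_\omega$ is a line over them. We have $R'T=BT(Y)$, and $Y$ acts on $U_\omega$ as $\tau^{1/\omega}$. Let $t$ be the jump of $R/B$ and let $k=v_{R'}(Y/w-1)$.

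\begin{lem}\label{lem:jumps}
The fields $R$ and $R'$ are totally ramified of degree $p^{n-m}$ over $K$, and $(p-1)k$ is a positive integer prime to $p$. If $p^m\nmid e$, then $t-k\ge e-\kappa$. If $p^m\mid e$, then $t-k\ge1-\kappa$ in the first step and $t-k\ge2$ in the others.
\end{lem}
\begin{proof}
If $p^m\nmid e$, then $t=pE-\kappa$ and $k=E/p^{m-1}$, and the assertions are clear. Let $p^m\mid e$, so that $\kappa\le1$. Testing on $\zeta_{p^{m+1}}-1$, the jump $u_1$ of $F_1/K$ satisfies
$$u_1\le pE-E/p^{m-1}<pE-1\le\ell.$$
By (R2), each $L_iF_1/L_i$ is ramified with jump $u_1$. Hence the cyclic extension $L_iF_j/L_i$ is totally ramified of degree $p^j$. The claim on $k$ follows from (R4), and in the first step $t-k=u_1-\kappa\ge1-\kappa$.

Consider a step with $j\ge1$. Put $e^*=p^{i-1}e\ge p$, $E^*=e^*/(p-1)$ and $\ell^*=\ell_i=pE^*-\kappa$. Let $u_l$ and $t_l$ be the upper and lower jumps of the tower $L_{i-1}F_l$ over $L_{i-1}$; they are positive integers. Let $t'_l$ be the jump of $L_iF_l/L_{i-1}F_l$. Then $t=t'_j$ and $k=p^{j+1}E^*-t_{j+1}$.

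Fix the largest $l\le j$ with $u_l<\ell^*$, and put $u=u_l$ and $\tilde u=\min(pu,u+e^*)$. Repeated use of (R2) gives $t'_l=t_l+p^l(\ell^*-u)$. Also $k=p^{l+1}E^*-t_{l+1}$; for $l<j$ this follows from (R1), as $u_{l+1}\ge\ell^*\ge E^*$. We claim that
\begin{equation}\label{eq:bound}
t-k\ge2t_l+p^l(\tilde u-2u-\kappa).
\end{equation}
If $l=j$ or $u_{l+1}>\ell^*$, then $t=t'_l$ by (R2). So $t-k=2t_l+p^l(u_{l+1}-2u-\kappa)$, and (R1) gives \eqref{eq:bound}.

Otherwise $l<j$ and $u_{l+1}=\ell^*$, so $t_{l+1}=t'_l$. By (R2), $t=t'_{l+1}$ is the least jump of a degree $p$ subextension of $L_iF_{l+1}T/L_{i-1}F_lT$. All these fields except $L_iF_lT$ are cyclic over $L_{i-1}T$, because $l\geq1$, and $L_iF_lT$ has the same jump as $L_{i-1}F_{l+1}T$. So (R1) gives $t\ge t_l+p^l(\tilde u-u)$, and \eqref{eq:bound} follows again.

If $u<e^*$, then $\tilde u-2u\ge1\ge\kappa$, and we are done. Let $u\ge e^*$. Then $t_l\ge1+p^{l-2}(p-1)u$. For $l=1$ this says that $u\ge p$. For $l\ge2$ it follows from (R1), since $u<pE^*$ forces $u_{l-1}\le u/p$. Hence
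$$t-k\ge2+p^{l-1}\Big(\frac{2(p-1)}p\,u+p(e^*-u-\kappa)\Big).$$
The bracket decreases with $u$. At $u=\ell^*$ it equals
$$(p-2)E^*-\frac{2(p-1)}p\kappa\ge\frac{p(p-2)}{p-1}-\frac{2(p-1)}p>0.\qedhere$$
\end{proof}

\begin{lem}\label{lem:step}
Consider a step $R\to R'$.
\begin{enumerate}[1)]
\item If $\nu$ is a split $R$-valuation, there is $u\in RT$ with $v_R(u-1)\ge k$ and $\ord_\nu(Y/w-u)\ge t$.
\item Every $R$-valuation $\nu$ with $\ord_\nu(Y/w-1)\ge k$ is an $R'$-valuation.
\end{enumerate}
\end{lem}
\begin{proof}
1) Choose a basis vector $z_\omega$ of each $U_\omega$. There are $y_\omega\in RT$ with $(Y/w)(yz_\omega)=y_\omega\tau^{1/\omega}(y)z_\omega$ for all $y\in RT$. Each $y_\omega$ has norm $(Y/w)^{[R:B]}$ to $BT$. Moreover $(Y/w)^{[R:B]}-1=\mathrm N_{R'T/BT}(Y/w-1)$ has $B$-valuation $k\le t$. By (R3), $v_R(y_1-1)\ge k$ and $v_R(y_\omega/y_1-1)\ge t$. Take $u=y_1$.

2) The powers $(Y/w-1)^i$ with $0\le i<[R':B]$ form a basis of $R'T/BT$, and their valuations lie in distinct classes modulo the value group of $BT$. Hence $\ord_\nu y\ge v_{R'}(y)$ for all $y\in R'T$. Applying this to $y$ and $y^{-1}$ gives the claim.
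\end{proof}

Let $\phi\colon N\to F$ be a $K$-linear bijection that preserves valuations. We extend it to $\BB_N\to\BB_F$ by applying it to the coefficients in the basis $\eta^s\Theta^{(s)}$, $p\nmid s$.

\begin{coro}\label{coro:split}
Every split $N$-valuation is an $F$-valuation, and $\MM_Nz=\MM_Fz$ for all $z\in V$. In particular, being dominant means the same for $\BB_N$ and $\BB_F$. If $z$ generates $V$ and $I\subset\BB_N$ is a lattice, then $Iz$ and $\phi(I)z$ have the same volume.
\end{coro}
\begin{proof}
Since $t\ge k$ in every step, Lemma \ref{lem:step} gives the first claim. Fix a split $N$-valuation $\nu$. For $R\in\{N,F\}$, the module $\MM_Rz$ consists of the $z'\in V$ with $\nu(z'_\omega)\ge\nu(z_\omega)$ for all $\omega$. The last claim follows because $\phi(\MM_N)=\MM_F$.
\end{proof}

\subsection{The maximally ramified case}

\begin{proof}[Proof of Theorem \ref{thm:main} 1)]
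By Lemma \ref{lem:gamma} 1), $v_L/Q$ is a split $N$-valuation on $V_T$. It is then an $F$-valuation, so $\MM_F$ preserves $V_h$. By \eqref{eq:trace}, $\pp_L^h=\pp_{L_{n-1}}^{h'}\oplus V_h$. By induction on $n$, the maximal order of $H$ preserves $\pp_L^h$. It is a product of discrete valuation rings, so $\pp_L^h$ is free over it.
\end{proof}

\subsection{A valuation that is not split}

Now let $0<\kappa\le1$ and let $L/K$ be of unit type. The first step may be too imprecise to carry $\nu_0$ along, so we modify $\nu_0$. Let $\varepsilon\in\BB_N$ be the monomial with $s=p-2$ and level $1-\kappa$. On $V_T$ it is $\Theta_0^{-1}$ times a scalar of valuation $1-\kappa$. Define the $N$-valuation
$$\nu(z)=\inf_{i\ge0}\nu_0(\varepsilon^iz)=\inf_{i\geq0}\big(\nu_0(\Theta_0^{-i}z)+i(1-\kappa)\big),\qquad z\in V_T.$$

\begin{pro}\label{pro:nu}
The function $\nu$ is an $F$-valuation.
\end{pro}
\begin{proof}
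By \eqref{eq:compare}, $\nsp-1\le\nu\le\nsp$. So $\ord_\nu\Phi\ge\ord_{\nsp}\Phi-1$ for every $\Phi$. By Lemmas \ref{lem:jumps} and \ref{lem:step}, $\nu$ passes from $R$ to $R'$ in every step but the first. It remains to prove that $\ord_\nu(Y/w-1)\ge k$ in the first step, where $R=N$, $t\ge k+1-\kappa$ and $(p-1)k\ge1$. Write $\ord$ for $\ord_\nu$.

Every diagonal operator with values in $\Z_p$ has order at least $-1$. Let $S$ be the diagonal operator $\omega\mapsto1/\omega$. Since $S\equiv\Theta_0^{-1}\pmod p$ and $\ord\varepsilon\ge0$, we have $\ord S\ge\kappa-1$.

Define $D(y\gamma^\omega)=(\tau y-y)\gamma^\omega$ for $y\in NT$. This operator commutes with all the $\Theta_i$, and $D(y\Theta^{(s)}\theta_0)=(\tau y-y)\Theta^{(s)}\theta_0$. Therefore $\ord D\ge t$.

Put $\gamma_i=\gamma^{(\tau-1)^{i+1}}\in NT$ for $i\ge0$. Taking $z_1=\gamma$ in the proof of Lemma \ref{lem:step} gives $v_N(\gamma_0/w-1)\ge k$. Hence $v_N(\gamma_i-1)\ge k+it$ for $i\ge1$. Expand $\tau^{1/\omega}$ by the binomial series, both on $y$ and on $\gamma^\omega$. This gives the convergent product
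$$\frac Yw=\frac{\gamma_0}w\cdot\prod_{i\ge1}\gamma_i^{\,S_i}\cdot\sum_{i\ge0}\binom SiD^i,\qquad S_i=S^{-1}\binom S{i+1}.$$
We show that each factor differs from $1$ by an operator of order at least $k$.

For $1\le i<p$ we have $\ord\big(\binom SiD^i\big)\ge i(\kappa-1+t)\ge k$. For $i\ge p$ this order is at least $pt-1\ge k$.

Next, $\ord S_i\ge-it$ for $i\ge1$. Indeed, for $i\le p-2$ the operator $S_i$ is a polynomial of degree $i$ in $S$ over $\Z_p$. For $i\ge p-1$ it has values in $\Z_p$, and $it\ge1$. Now
$$\gamma_i^{S_i}-1=\sum_{l\ge1}\binom{S_i}l(\gamma_i-1)^l.$$
The terms with $l<p$ have order at least $-lit+l(k+it)\ge k$. The others have order at least $pk-1\ge k$.
\end{proof}

\section{The elements of trace zero}\label{sec:top}

Let $0<c=a<p$ and let $L/K$ be of unit type. We keep $d=[\delta]_Q$ and $\theta$ from Section \ref{sec:monomial}. For a set $X$ of integers prime to $p$, let $I^R(X)$ be the $\OO_R$-span of the $f_x^R$ with $x\in X$. We have $a*x=x$ if $p\nmid x$, and $a*x=x+a$ if $p\mid x$. So \eqref{eq:product} and \eqref{eq:ideal} give
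$$V_h=I^N(X_d)\theta,\qquad V^h=\begin{cases}V_h&\text{if }\delta_0\ge a,\\ I^N(X_d\cup\{d-\delta_0+a\})\theta&\text{if }\delta_0<a.\end{cases}$$

\begin{lem}\label{lem:transfer}
We have $\varepsilon V_h\subseteq V^h$. If $\varepsilon V_h\subseteq V_h$, then $V_h=I^F(X_d)\theta$. The same holds with $(h+1,d-1)$ in place of $(h,d)$ and the same $\theta$.
\end{lem}
\begin{proof}
For $x\in X_d$ we have $\varepsilon f_x^N\theta=(1-P)z$, where $z\in L$ is $\Theta^{(s(x)-1)}\theta$ times a scalar of $N$-valuation $\lambda(x)+1-\kappa$. By Lemma \ref{lem:val}, $v_L(z)>v_L(f^N_x\theta)\geq h$. This proves the first claim.

If $V_h$ is stable under $\varepsilon$, then $V_h=\{z\in V\mid\nu(z)\ge-d/Q\}$. By Proposition \ref{pro:nu}, $\nu(f_x^F\theta)=\nu(f_x^N\theta)$. Hence $I^F(X_d)\theta\subseteq V_h$, and the volumes agree by Corollary \ref{coro:split}. The proof for $h+1$ is identical.
\end{proof}

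\begin{lem}\label{lem:lowest}
Let $X$ be $X_d$, $X_{d-1}$ or, when $\delta_0<a$, the set $X_d\cup\{d-\delta_0+a\}$. The least level in $X$ is attained at some $g$ with $s(g)<p$. For such $g$, the element $f_g^R\theta$ is dominant in $I^R(X)\theta$.
\end{lem}
\begin{proof}
Let $x\in X$ have least level, and write $s(x)=s'+j(p-1)$ with $1\le s'\le p-1$ and $j\ge0$. Then $g=x-ja$ lies in $X$, and $s(g)=s'$, $\lambda(g)=\lambda(x)$. All values of $f_g^R$ on $\Omega^\times$ have valuation $\lambda(g)$, and no element of $I^R(X)$ takes a value of smaller valuation.
\end{proof}

\begin{pro}\label{pro:top}
Over the algebra $\BB_F=(1-P)H$, the following hold.
\begin{enumerate}[1)]
\item If $\delta_0\ge a$, then $V_h$ is free if and only if $d\in\DD_\mu$.
\item If $\delta_0<a$, then the pair $(V^h,V_h)$ is free if and only if $d\in\DD_\mu$.
\item If $\delta_0>a$, then the pair $(V_h,V_{h+1})$ is free if and only if $d\in\DD'_\mu$.
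\end{enumerate}
\end{pro}
\begin{proof}
First, $\mathsf S(d',y)$ implies $s(y)<p$ for any $d'$. Indeed, $X_{d'}$ contains some $x$ with $s(x)<p$, and then $s(x*x)<p$. On the other hand, a nonzero digit of $s(y)$ stays nonzero in every $s(y*x')$.

1) By Lemma \ref{lem:transfer}, $V_h=I^F(X_d)\theta$. If $V_h$ is free, Lemmas \ref{lem:dominant} and \ref{lem:lowest} provide a generator $f_g^F\theta$. For $g\in X_d$ with $s(g)<p$, the element $f_g^F\theta$ is a generator if and only if $(f_g^F)^{-1}I^F(X_d)$ is a ring. By \eqref{eq:product}, this is $\mathsf S(d,g)$.

2) and 3) Write the pair as $(W,W_0)$, with $W_0=I^N(X)\theta$ and $W=I^N(X\cup\{y\})\theta$. Here $(X,y)=(X_d,d-\delta_0+a)$ in 2), and $(X,y)=(X_{d-1},d)$ in 3). In 2) we have $s(y)\equiv p-1\pmod p$, so $s(y)<p$ means that $y=a$, that is, $d<a$. Thus in both cases we must prove that freeness is equivalent to $X*X\subseteq y*X$.

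If the pair is free over $\BB_N$ or over $\BB_F$, then $W_0$ contains no dominant element of $W$, by Lemma \ref{lem:dominant}. Corollary \ref{coro:split} and Lemma \ref{lem:lowest} then give
\begin{equation}\label{eq:dagger}
s(y)<p\qquad\text{and}\qquad\lambda(x)>\lambda(y)\ \text{ for all }x\in X.
\end{equation}
The inclusion $X*X\subseteq y*X$ makes the pair free over $\BB_N$, with generator $f_y^N\theta$, so it also implies \eqref{eq:dagger}. We may therefore assume \eqref{eq:dagger}.

We claim that $W_0=I^F(X)\theta$ and $W=I^F(X\cup\{y\})\theta$. In 3) this is Lemma \ref{lem:transfer}, as $V^h=V_h$ and $V^{h+1}=V_{h+1}$. In 2), $\varepsilon$ sends each monomial of $W_0$ to a unit times a monomial of $W$ of level greater than $\lambda(y)$. So $\varepsilon$ preserves $W_0$, and Lemma \ref{lem:transfer} gives $W_0=I^F(X)\theta$. Since $y=a$, we have $W=W_0+\OO_K(1-P)\theta$, and the claim follows from \eqref{eq:product}.

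Now $f_y^F\theta$ is dominant in $W$. Put $I=(f_y^F)^{-1}I^F(X)$. The pair is free if and only if $\OO_F+I$ is a ring with $I$ as an ideal. This means $I^2\subseteq I$, that is, $X*X\subseteq y*X$.
\end{proof}

\section{A characterization for freeness}\label{sec:glue}

Call $\pp_L^h$ \emph{strongly free} if the pair $(\pp_L^h,\pp_L^{h+1})$ is free. Write $\mathfrak q=\pp_{L_{n-1}}$.

\begin{pro}\label{pro:recursion}
Under the hypotheses of Section \ref{sec:top}:
\begin{enumerate}[1)]
\item If $\delta_0\ge a$, then $\pp_L^h$ is free if and only if $d\in\DD_\mu$ and $\mathfrak q^{h'}$ is free.
\item If $\delta_0<a$, then $\pp_L^h$ is free if and only if $d\in\DD_\mu$ and $\mathfrak q^{h'}$ is strongly free.
\item A free ideal $\pp_L^h$ is strongly free if and only if $d\in\DD'_\mu$.
\end{enumerate}
\end{pro}
\begin{proof}
Note that $h=ph'+a-\delta_0$.

1) By \eqref{eq:trace}, $\pp_L^h=\mathfrak q^{h'}\oplus V_h$. Apply Proposition \ref{pro:top} 1).

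2) The projections of $\pp_L^h$ to $L_{n-1}$ and $V$ are $\mathfrak q^{h'}$ and $V^h$. Its intersections with them are $\mathfrak q^{h'+1}$ and $V_h$. If $\pp_L^h$ is free, the pairs $(\mathfrak q^{h'},\mathfrak q^{h'+1})$ and $(V^h,V_h)$ are therefore free.

Conversely, suppose that they are free, and write them as $(\A_iz_i,\mathfrak m_iz_i)$ for $i=1,2$. Here $\mathfrak m_i$ is an ideal of $\A_i$ with $\A_i/\mathfrak m_i=\OO_K/\pp_K$. After multiplying $z_2$ by a unit of $\OO_K$, we have $z_1+z_2\in\pp_L^h$. This element generates $\pp_L^h$ over the order $\OO_K+(\mathfrak m_1\times\mathfrak m_2)$. Now apply Proposition \ref{pro:top} 2).

3) There are four cases.
\begin{itemize}
\item If $\delta_0>a$, then $\pp_L^{h+1}=\mathfrak q^{h'}\oplus V_{h+1}$, and Proposition \ref{pro:top} 3) applies.
\item If $\delta_0=a$, then $P$ preserves $\pp_L^h$ but not $\pp_L^{h+1}$.
\item If $0<\delta_0<a$, then $V^{h+1}$ is a proper sublattice of $V^h$. By \eqref{eq:dagger}, it contains the dominant element $f_a^N\theta$ of $V^h$. So $\pp_L^{h+1}$ is not stable under the associated order, by Lemma \ref{lem:dominant}.
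\item If $\delta_0=0$, then $d=0$ by 2). The ideal $\pp_L^{h+1}=(\pp_L^h\cap L_{n-1})\oplus V_h$ is stable.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} 2) and 3)]
If $L/K$ is of unit type, so is every $L_j/K$ with $j\geq1$, and $a$ and $m$ are unchanged. By \eqref{eq:trace}, passing from $\pp_L^h$ to $\mathfrak q^{h'}$ replaces $\delta$ by $\lfloor\delta/p\rfloor$. Every ideal of $L_0=K$ is strongly free. So 2) follows from Proposition \ref{pro:recursion} by induction on $n$.

For 3), suppose that $\pp_L^h$ is free. Its trace to each $L_j$ is a free ideal, so we may assume that $n=\mu$. By Lemma \ref{lem:gamma}, $\psi=1$ and $a=p-1$. Then $U_1$ contains a nonzero $\gamma\in L$, and $H$ is the algebra of all operators that are diagonal in the basis $(\gamma^j)_{0\le j<p^n}$. Multiplication by $\gamma$ normalizes $H$, so every $\gamma^j\pp_L^h$ is free.

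Since $p^n\nmid v_L(\gamma)$, all the ideals $\pp_L^{h+jp^{n-1}}$ are free. Taking traces, every ideal of $L_1$ is free. This contradicts 2) for $L_1/K$: for $a=p-1$ we have $1*1=2$, so $1\notin\DD_1$.
\end{proof}

\begin{rmk}\normalfont
Case 3) occurs: take $\zeta_{p^2}\in K$ and adjoin a $p^2$-th root of $\pi_K^p(1+\pi_K)$. The dependence on $m$ is also real. Let $a=1$, $n=2$ and $h=p-1$, so that $\delta=2$. For $m=1$ the ideal is free, by Theorem \ref{thm:explicit}. For $m\ge2$ it is not, because Lemma \ref{lem:lowest} gives $g=1$, while $2*2\ge3$.
\end{rmk}

\section{The sets $\DD_\mu$ and $\DD'_\mu$}\label{sec:explicit}

For a modulus $q$ and $0\le\beta<q$, let $\langle x\rangle_\beta$ be the residue of $x$ in $[-\beta,q-\beta)$.

\begin{lem}\label{lem:carry}
Let $0\le r<q$ and $\alpha\ge0$. Then $\mathsf C(q,r;\alpha,\beta)$ holds if and only if
$$\langle rx\rangle_\beta+\langle ry\rangle_\beta\ge q-\beta\qquad\text{whenever }1\le x,y\le\alpha<x+y.$$
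For $1\le x\le\alpha$, we have $\langle rx\rangle_\beta=rx$ under the second alternative of $\mathsf C$, and $\langle rx\rangle_\beta=q-x(q-r)$ under the third.
\end{lem}
\begin{proof}
Under each alternative the stated values lie in $[-\beta,q-\beta)$, and they satisfy the inequalities. Conversely, assume the inequalities with $\alpha\ge1$, and put $z_x=\langle rx\rangle_\beta$. Taking $y=\alpha$ gives $z_x>0$ for $1\le x\le\alpha$. In particular $z_1=r<q-\beta$.

Each inequality says that $z_x+z_y=z_{x+y}+q$. Comparing the pairs $(x,\alpha)$ and $(x+1,\alpha-1)$ shows that $z_1,\dots,z_\alpha$ is an arithmetic progression. Its difference is $r$ or $r-q$; for $\alpha=1$ we take it to be $r$. In the first case, the pair $(1,\alpha)$ gives the second alternative. In the other case, the pair $(\alpha,\alpha)$ gives the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit} 1)]
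All the $\mu_i$ equal $1$, so only a), b) and c) need proof. Let $Q=p$.

a) Let $d<a$. We need $x*y\le d$ for all $x,y\in X_d$. This is automatic unless $1\le x,y\le d<x+y$, and then it holds exactly when $s(x)+s(y)\ge p$. Since $s(x)=[-a^{-1}x]_p$, Lemma \ref{lem:carry} applies.

b) Write each integer prime to $p$ as $x=pt-as$ with $1\le s\le p-1$. This identifies the group $(\Z\setminus p\Z,*)$ with the group of pairs $(s,t)\in\Z^2$ modulo $(p-1,a)$. A class is determined by its \emph{row} $t$ mod $a$ and by $\Lambda=as-(p-1)t=(p-1)\lambda(x)$. The only constraint is $\Lambda\equiv t-pt\pmod a$.

Represent a class with $1\le t\le a$ and $s\in\Z$. It lies in $X_d$ if and only if $pt-as\le d$. This is the definition when $1\le s\le p-1$; both statements are true when $s\ge p$, and both are false when $s\le0$. Since $pt-as=t-\Lambda$, the set $X_d$ consists of the classes with
$$\Lambda\ge1-d+[t-1]_a+[d-pt]_a,$$
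and equality is attained in each row.

The condition $\mathsf S(d,g)$ says that $g^{-1}*X_d$ is closed under $*$. Levels in this set are bounded below, so closure forces them to be nonnegative. Thus $g\in X_d$ must be the lowest element of its row. Let this row be $\alpha+1$, with $0\le\alpha<a$, and put $\beta=[d-p(\alpha+1)]_a$. With modulus $a$, the least $\Lambda$ in row $j$ of $g^{-1}*X_d$ is
$$\varphi(j)=\langle j\rangle_\alpha+\langle-pj\rangle_\beta.$$
So $\mathsf S(d,g)$ says that $\varphi$ is subadditive.

The defect $\langle j\rangle_\alpha+\langle j'\rangle_\alpha-\langle j+j'\rangle_\alpha$ lies in $\{-a,0,a\}$. It is $-a$ exactly when $j\equiv-x$ and $j'\equiv-y$ with $1\le x,y\le\alpha<x+y$. It is $a$ exactly when $\langle j\rangle_\alpha+\langle j'\rangle_\alpha\ge a-\alpha$. The same holds for $\beta$. Subadditivity means that whenever one summand of $\varphi$ has defect $-a$, the other has defect $a$. By Lemma \ref{lem:carry}, these two requirements are $\mathsf C(a,r;\alpha,\beta)$ and $\mathsf C(a,\bar r;\beta,\alpha)$.

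c) Let $d>a$. Writing $d=pt-as$ with $1\le s\le p-1$ gives $1\le t\le a$. So $g=d$ is the lowest element of its row, and it has $\beta=0$. The condition $\mathsf S(d-1,d)$ says that $g^{-1}*X_d$ with the identity removed is closed. Elements of level zero have finite order. Hence this holds if and only if $\varphi$ is subadditive and $\varphi(j)>0$ for $j\not\equiv0$. Equivalently, $\mathsf C(a,r;\alpha,0)$ holds and $[rx]_a>x$ for $1\le x\le\alpha$.

For $\alpha=0$ there is nothing to check, so let $\alpha\geq1$. Under the second alternative of $\mathsf C$ we have $[rx]_a=rx$, so we need $r>1$. As $\gcd(r,a)=1$, this means $a\ne r(\alpha+1)$. Under the third alternative,
$$[rx]_a-x=a-x(a-r+1)\ge a-2\alpha(a-r)\ge0.$$
If $a=2\alpha(a-r)$, then $a-r=1$ and the left side vanishes at $x=\alpha$. So we need exactly $2\alpha(a-r)<a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit} 2)]
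Here $s(x)=[x]_Q$ and $\DD'_\mu=\{0\}$. If $0<d<p-1$, then $1*d=d+1$, so $d\notin\DD_\mu$. If $d\equiv-1\pmod p$, we may take $g=a$ in Lemma \ref{lem:lowest}. By the proof of Proposition \ref{pro:top} 1), $d\in\DD_\mu$ then means that $X_d$ is closed under $*$.

Suppose that it is closed and that $d\ge p^j$ with $j\ge1$. Then $X_d$ contains $1,1+p,\dots,1+p^j$. The $*$-product of their $(p-1)$-th powers is $p^{j+1}-1$, so $d\ge p^{j+1}-1$. Hence $d+1$ is a power of $p$. Conversely, each $X_{p^j-1}$ with $0\le j\le\mu$ is closed. Thus $\DD_\mu=\{p^j-1\mid0\le j\le\mu\}$.

Theorem \ref{thm:main} now says that $\pp_L^h$ is free if and only if $\delta=p^j-1$ for some $0\le j\le n$. Since $b_n=p^n-1$, this is the assertion.
\end{proof}

\section{Beyond almost maximal ramification}\label{sec:beyond}

Assume the hypotheses of Theorem \ref{thm:beyond}. Then $1<\kappa\le e/2$, $c>p$, $Q=p$ and $N=L_{n-1}$. Put $\Psi=\eta\Theta_0$. The Hopf algebra of $L/N$ is $H_N=N[\Psi]=N\times\BB_N$, while $H=PH\times\BB_F$.

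There is a single step from $N$ to $F$, and $t-k\ge\kappa$. Take $u$ from Lemma \ref{lem:step} 1) for $\nsp$. Write $y\in F$ as $\sum_{i<p^{n-1}}y_i(\zeta-1)^i$ with $y_i\in T$, and let $y'\in N$ be the $\Gamma$-average of $\sum y_i(u-1)^i$. Since $\Gamma$ preserves $\nsp$, we have $\ord_{\nsp}(y-y')\ge v_F(y)+\kappa$. Thus $y\mapsto y'$ is a $K$-linear bijection that preserves valuations, and we take $\phi$ to be its inverse.

By \eqref{eq:compare}, an operator on $V$ with $\ord_{\nsp}\ge\kappa$ maps $V^h$ into $V_{h+\lceil\kappa\rceil}$. This applies to $\phi(y)y^{-1}-1$ for $y\in N^\times$. Now $V^h=I\theta$, where the lattice $I\subset\BB_N$ is graded by the powers of $\Psi$ modulo $p-1$. Hence $\phi(I)\theta\subseteq V^h$, with equality by Corollary \ref{coro:split}. The multiplier rings of $I$ and $\phi(I)$ are graded and correspond under $\phi$. Consequently, for $g\in\BB_N$,
\begin{equation}\label{eq:close}
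gV^h\subseteq V^h\iff\phi(g)V^h\subseteq V^h,\qquad\text{and then}\quad(\phi(g)-g)V^h\subseteq V_{h+\lceil\kappa\rceil}.
\end{equation}

For $0\le w\le\lceil\kappa\rceil$, consider the ring
$$\EE_L(h,w)=\OO_L+\mathrm{Hom}_{\OO_K}(\pp_L^h,\pp_L^{h+w})\subset\mathrm{End}_K(L).$$
It consists of the endomorphisms of $\pp_L^h$ whose commutators with $\OO_L$ map $\pp_L^h$ into $\pp_L^{h+w}$. Call $(h,w)$ \emph{admissible} for $L/K$ if $\pp_L^h$ is cyclic over $H\cap\EE_L(h,w)$. For $w=0$ this is freeness. Put $w'=\lceil(h+w)/p\rceil-h'$. Then $1\le w'\le\lceil\kappa\rceil$, because $p<c+w\le p\lceil\kappa\rceil$.

\begin{pro}\label{pro:layers}
The pair $(h,w)$ is admissible for $L/K$ if and only if it is admissible for $L/N$ and $(h',w')$ is admissible for $N/K$.
\end{pro}
\begin{proof}
Put $\A=H\cap\EE_L(h,w)$, $\A_N=H_N\cap\EE_L(h,w)$ and $\A'=PH\cap\EE_N(h',w')$. We claim that $(f,\phi(g))\in\A$ if and only if there is $y\in\OO_N$ with
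$$(y,g)\in\A_N\qquad\text{and}\qquad(f-y)\pp_N^{h'}\subseteq\pp_N^{h'+w'}.$$
Sufficiency follows from \eqref{eq:close}. Conversely, if $(f,\phi(g))\in\A$, then \eqref{eq:close} shows that the operator $(f,g)$ lies in $\EE_L(h,w)$. Its commutator with $y_0\in\OO_N$ is $[f,y_0]P$, so $f\in\A'$. This provides $y$, and then $(y,g)\in\A_N$.

The claim gives $P\A=\A'$ and $\A\cap\BB_F=\phi(\A_N\cap\BB_N)$. For $z\in\pp_L^h$ we have
\begin{align*}
\A z=\pp_L^h&\iff\A'Pz=\pp_N^{h'}\ \text{ and }\ (\A\cap\BB_F)z=V_h,\\
\A_Nz=\pp_L^h&\iff v_N(Pz)=h'\ \text{ and }\ (\A_N\cap\BB_N)z=V_h.
\end{align*}
The two conditions on $V_h$ are equivalent, by Corollary \ref{coro:split}. As $w'\ge1$, any generator of $\pp_N^{h'}$ over $\A'$ has valuation $h'$. This proves necessity. For sufficiency, multiply a generator $z$ over $\A_N$ by a unit of $\OO_N$, so that $Pz$ becomes a generator over $\A'$.
\end{proof}

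\begin{pro}\label{pro:factorials}
Let $1\le w\le\lceil\kappa\rceil$ and $s=[a^{-1}]_p$. Then $(h,w)$ is admissible for a layer $L_j/L_{j-1}$ if and only if $h\equiv a\pmod p$ and $(is)!\equiv(s!)^i\pmod p$ for $1\le i<w$.
\end{pro}
\begin{proof}
Write the layer as $L/N$ and apply Section \ref{sec:monomial} to it. By \eqref{eq:ideal}, the associated order of $\pp_L^h$ in $N[\Psi]$ is graded modulo $p-1$. If $y+y'\Psi^{p-1}$ belongs to it, then $y\in\OO_N$, as one sees on $\theta$. So the order is spanned by monomials. It contains no nonscalar monomial of level zero: the $(p-1)$-th power would be a unit times $1-P$, which does not preserve $\pp_L^h$ since $c>p$. Hence the order is local.

Suppose that $(h,w)$ is admissible. Then $\pp_L^h$ has a unique maximal submodule, so $\pp_L^{h+1}=\{z\in\pp_L^h\mid v_N(Pz)>h'\}$. By \eqref{eq:trace}, this forces $h\equiv a\pmod p$.

Assume now that $h\equiv a\pmod p$, so that $d=0$. The associated order is spanned by the $f^N_{-i}$ with $i\ge0$, and $f^N_{-i}$ raises valuations by at least $i$. Let $f=f^N_{-1}$, a scalar multiple of $\Theta_0^s$, and let $\pi=(f\theta)/\theta$, a uniformizer of $L$. By \eqref{eq:expand} and Wilson's theorem,
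$$(\Theta_0^j\theta)/\theta=(-1)^jj!\,(\gamma-1)^{-j}(1+y_j),\qquad v_L(y_j)\ge\kappa,\qquad0\le j<p.$$
Here we used $v_L(p)\ge c+\kappa$. It follows that
$$\frac{f^i\theta}{\pi^i\theta}\equiv\frac{(is)!}{(s!)^i}\pmod{\pp_L^{\lceil\kappa\rceil}}$$
for $is<p$. For $is\ge p$ both sides are congruent to zero, the left one by \eqref{eq:product}.

If $(h,w)$ is admissible, then $f\in\EE_L(h,w)$, so $f$ acts as $\pi$ on $\pp_L^h/\pp_L^{h+w}$. This gives the congruences. Conversely, the congruences give $f^i\theta\equiv\pi^i\theta\pmod{\pp_L^{h+w}}$ for all $i\geq0$, so $f\in\EE_L(h,w)$. This ring also contains the $f_{-i}^N$ with $i\ge w$. Applied to $\theta$, these monomials and the powers of $f$ span $\pp_L^h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:beyond}]
Iterate Proposition \ref{pro:layers}, starting from $(h,0)$. We find that $\pp_L^h$ is free if and only if condition 2) holds and, for $1\le i<n$, the pair
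$$h_i=b_{n-i}-\Big\lfloor\frac\delta{p^i}\Big\rfloor,\qquad w_i=\Big\lceil\frac h{p^i}\Big\rceil-h_i=\Big\lceil\frac{b_i-[\delta]_{p^i}}{p^i}\Big\rceil$$
is admissible for $L_{n-i}/L_{n-i-1}$. By Proposition \ref{pro:factorials}, this requires $\delta_i=0$ for all $i\ge1$, which is condition 1). In that case $w_i=\lceil\kappa-(\kappa+\delta)/p^i\rceil$ is largest for $i=n-1$, and the remaining congruences are condition 3).
\end{proof}

\end{document}
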